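\documentclass[twocolumn,aps,secnumarabic,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,amsthm,times,mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Quadrisecants without general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kuperberg's theorem that a non-trivial tame
link in $\R^3$ meets some line in four points.  We lift line segments to
a covering space of the complement in which one component of the link
has been filled back in.  The link is never perturbed or approximated,
knots and links are treated together, and the quadrisecant obtained is
topologically non-trivial.
\end{abstract}

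\maketitle

\section{Introduction}

The lines in $\R^3$ depend on four parameters, and it costs one
parameter to meet a curve.  One therefore expects a curve which is
tangled enough to have a \emph{quadrisecant}, a line through four of its
points.  Pannwitz \cite{Pannwitz}, and later Morton and Mond \cite{MM},
confirmed this for non-trivial knots in general position, and for pairs
of circles in general position with non-zero linking number.  The
general result is the main theorem of \cite{Kuperberg}:

\begin{theorem}[Kuperberg] If $L \subset \R^3$ is a non-trivial tame
link, then some line meets $L$ in at least four points. \label{main}
\end{theorem}

Here a \emph{link} is a finite union of disjoint simple closed curves,
possibly just one.  It is \emph{tame} if some homeomorphism of $\R^3$
makes it polygonal, and \emph{trivial} if some homeomorphism of $\R^3$
puts it in a plane.

Theorem~\ref{main} says nothing about a link which contains a line
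segment, so Kuperberg also shows that the four points can be chosen with
no segment between two of them lying in $L$.  This is the form from
which he deduces his degree bound for algebraic surfaces.  For links in
general position he shows that the quadrisecant can be chosen
topologically non-trivial.  We will obtain both refinements for all tame
links.

\begin{definition} A \emph{secant} of $L$ is a line segment $[x,y]$ with
distinct endpoints in $L$.  It is \emph{trivial} if it is contained in
$L$, or if there is a continuous map $g$ from the half-disk
$\{|z| \le 1,\ \mathrm{Im}\,z \ge 0\}$ to $\R^3$ which takes the
semicircle homeomorphically to $[x,y]$, and for which $g^{-1}(L)$ is the
diameter. \label{trivial}
\end{definition}

The second alternative includes all secants which are topologically
trivial in the sense of \cite{Kuperberg}.

\begin{theorem} A non-trivial tame link has four distinct points $a$,
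$b$, $c$, $d$, lying in this order on a line, such that none of the
secants $[a,b]$, $[b,c]$, $[c,d]$ is trivial. \label{strong}
\end{theorem}

The proof in \cite{Kuperberg} has four stages: a classification of the
singular projections of a generic polynomial link, a surgery on spanning
disks for knots, a further argument with three cases for links, and a
passage to the limit which uses the smoothing theory of 3-manifolds.
The later proofs known to us concern knots, and they too go through
general position.  These include Denne's proof that a knot has an
alternating quadrisecant \cite{Denne,Survey}, and the short account for
generic polygons by Petrunin and Stadler \cite{PS}, which follows
Pannwitz and Schmitz \cite{Schmitz}.  None of the four stages is needed
here.  Apart from elementary facts, our one tool is the loop theorem,
which the earlier proofs also use, in this form or as Dehn's lemma.

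As motivation, consider the pairs $(a,c)$ of points on a component $K$
of $L$.  They form an annulus.  Following Pannwitz, we want a pair for
which $L$ blocks both the chord from $a$ to $c$ and the ray which
continues it past $c$.  A path of clear chords across the annulus would
sweep out a disk spanning $K$.  So would a loop of clear rays around the
annulus, once it is capped off far from $L$.  If neither exists, then
the two kinds of blocked pairs ought to meet.  The obstacle is that
being clear is not an open condition: A blocking point can slide into an
endpoint of the chord and disappear.  General position has been the
usual way to control this.  We instead construct a space $Y$ over $\R^3$
in which a segment may pass freely through the strand of $K$ that it
starts on, and we count a segment as clear if it lifts to $Y$.  This
condition is open for every tame link.

The use of $Y$ is the new feature of the proof; the outline is old.
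Disks made of chords and of rays appear in
\cite{Pannwitz,Kuperberg,Schmitz,PS}, and Denne applies the
Mayer--Vietoris sequence to the annulus of secants (see \cite{Survey}).
Failure to lift takes the place of Kuperberg's topological
non-triviality, and the way we find the point $b$ parallels a result of
Denne, Diao, and Sullivan on the boundary of the set of essential
secants \cite[Thm.~7.1]{DDS}.  The covering space of a peripheral
subgroup, from which $Y$ is built, is a standard object in 3-manifold
topology.  We do not use any result of the papers just cited.

\section{A partial covering of space}

The loop theorem \cite[Ch.~4]{Hempel} says that if $T$ is a boundary
component of a piecewise linear 3-manifold $E$ and
$\pi_1(T) \to \pi_1(E)$ is not injective, then some simple closed curve
which is essential in $T$ bounds a properly embedded disk in $E$.  We
begin with a well-known consequence.

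\begin{lemma} A non-trivial tame link $L$ has a component $K$ with an
open neighborhood $N$ such that $N \cap L = K$, the pair $(N,K)$ is
homeomorphic to $(S^1 \times \R^2, S^1 \times 0)$, and
$\pi_1(N-K) \to \pi_1(\R^3-L)$ is injective. \label{loop}
\end{lemma}

\begin{proof} The statement is invariant under homeomorphisms of $\R^3$,
so we can take $L$ to be polygonal.  Let $N_i$ be the interiors of
disjoint regular neighborhoods of the components $K_i$, and suppose that
injectivity fails for every $i$.  By the loop theorem, an essential
simple closed curve on $\partial N_i$ bounds a disk in
$\R^3 - \bigcup_j N_j$.  This curve has linking number zero with $K_i$,
so it is a longitude, and the disk extends to an embedded disk
$\Delta_i$ with $\Delta_i \cap L = \partial\Delta_i = K_i$.

If $\Delta_1,\dots,\Delta_{j-1}$ are disjoint, make $\Delta_j$
transverse to them.  Choose a circle of intersection which is innermost
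on some $\Delta_i$ with $i<j$, and replace the subdisk that it bounds in
$\Delta_j$ by a parallel copy of the one that it bounds in $\Delta_i$.
This reduces the number of circles, so by induction all of the disks can
be made disjoint.  Then they can be shrunk and moved into a plane, and
$L$ is trivial.
\end{proof}

\begin{lemma} For $L$ and $K$ as in Lemma~\ref{loop}, there is a
Hausdorff 3-manifold $Y$ and a local homeomorphism $p:Y \to \R^3$ such
that: \label{space}
\begin{description}
\item[I.] $p$ is a covering map over $\R^3-L$.
\item[II.] $p^{-1}(L)$ is a circle $\hat K$ which $p$ maps
homeomorphically to $K$.
\item[III.] $\hat K$ has infinite order in $\pi_1(Y)$.
\end{description}
\end{lemma}

\begin{proof} Let $X \to \R^3-L$ be the connected covering which
corresponds to the subgroup $\pi_1(N-K)$.  The inclusion of $N-K$ lifts
to an open embedding $\sigma:N-K \to X$, which is an isomorphism on
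$\pi_1$.  Glue $N$ to $X$ along $\sigma$ to obtain $Y$, and let $p$ be
the covering map on $X$ and the inclusion on $N$.  Then $p$ is a local
homeomorphism satisfying I and II.  Two points of $Y$ with different
images are separated by $p$, while two with the same image both lie in
the open Hausdorff subspace $X$; so $Y$ is Hausdorff.  Since $\sigma$ is
an isomorphism on $\pi_1$, van Kampen's theorem gives
$\pi_1(Y) \cong \pi_1(N) \cong \Z$, with generator $\hat K$.
\end{proof}

For $x \in K$, let $\hat x$ be the one point of $Y$ above $x$.  We say
that a segment $[x,y]$, possibly a single point, \emph{lifts} if $p$ has
a continuous section over it.  If $x \in K$, a lift must begin at
$\hat x$, and it is unique because $p$ is a local homeomorphism and $Y$
is Hausdorff.  In this case we let $e(x,y) \in Y$ be its other endpoint.

\begin{lemma} The set of $(x,y) \in K \times \R^3$ for which $[x,y]$
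lifts is open, and $e$ is continuous on this set. \label{open}
\end{lemma}

\begin{proof} Pull back the smooth structure and the Euclidean metric of
$\R^3$ to $Y$.  The geodesics of $Y$ are the lifts of straight lines, so
$e(x,y) = \exp_{\hat x}(y-x)$, one side being defined exactly when the
other is.  The exponential map of a Riemannian manifold, complete or
not, is continuous and has an open domain in the tangent bundle
\cite[Ch.~5]{Lee}.
\end{proof}

In particular the whole lift, $\tau \mapsto e(x,x+\tau(y-x))$, varies
continuously with $x$ and $y$.

\begin{lemma} If $x \in K$ and $[x,y]$ does not lift, then there is a
first point $z$ of $[x,y]$ such that $[x,z]$ does not lift.  Moreover,
$z \ne x$ and $z \in L$. \label{first}
\end{lemma}

\begin{proof} The points $w \in [x,y]$ for which $[x,w]$ lifts form an
interval which contains $x$ but not $y$.  It is open in $[x,y]$ by
Lemma~\ref{open}, so it is $[x,z)$ for some $z \ne x$.  If $z$ were not
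in $L$, then by I it would lie in an evenly covered open ball, and the
lift could be continued to $z$.
\end{proof}

\section{Chords and rays}
\label{chords}

In this section we use only properties I, II, and III of $p$, and the
two lemmas just deduced from them.

Parameterize $K$ by a homeomorphism $\gamma:\R/\Z \to K$, and let
$A = (\R/\Z) \times [0,1]$.  A point $(s,t)$ of this annulus determines
the points $a = \gamma(s)$ and $c = \gamma(s+t)$ of $K$, and we will
usually call it $(a,c)$.  We have $a=c$ exactly on the two boundary
circles, $A_0 = \{t=0\}$ and $A_1 = \{t=1\}$.

Choose $r$ so that $|x|<r$ on $L$.  For $(a,c)$ in the interior of $A$,
let
\[ f(a,c) = c + 2r\,\frac{c-a}{|c-a|}. \]
This point lies beyond $c$ on the line from $a$ to $c$, and $|f|>r$.
Define
\begin{align*}
U &= \{(a,c) \in A : [a,c] \text{ lifts}\}, \\
V &= \{(a,c) \in \mathrm{int}\,A : [c,f(a,c)] \text{ lifts}\}.
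\end{align*}
Both sets are open in $A$ by Lemma~\ref{open}, and $U$ contains $A_0$
and $A_1$.

\begin{lemma} No path in $U$ joins $A_0$ to $A_1$. \label{across}
\end{lemma}

\begin{proof} Suppose that $(a_u,c_u)$, $0 \le u \le 1$, is such a path.
By II, the lift of $[a_u,c_u]$ runs from $\hat a_u$ to $\hat c_u$.  It
varies continuously, and it is a single point when $u=0$ or $1$.  Thus
the paths $u \mapsto \hat a_u$ and $u \mapsto \hat c_u$ are homotopic in
$Y$ with their endpoints fixed.  But $t$ goes from 0 to 1, so the second
path makes one more turn around $\hat K$ than the first.  Hence $\hat K$
is contractible in $Y$, contrary to III.
\end{proof}

\begin{lemma} The map $H_1(V) \to H_1(A)$ is zero. \label{around}
\end{lemma}

\begin{proof} Let $(a_u,c_u)$ be a loop in $V$.  The lifts of the
segments $[c_u,f(a_u,c_u)]$ form a homotopy in $Y$ from the loop
$\hat c_u$ to a loop which lies over the region $|x|>r$.  This region is
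simply connected and $p$ is a covering over it, so the latter loop is
contractible.  By III, the loop $c_u$ has degree zero in $K$.  Since
$(a,c) \mapsto c$ is a homotopy equivalence from $A$ to $K$, the
original loop is contractible in $A$.
\end{proof}

\begin{lemma} Some point in the closure of $U$ lies in neither $U$ nor
$V$. \label{meet}
\end{lemma}

\begin{proof} Let $U_0$ be the component of $U$ which contains $A_0$,
and let $U_1 = A - \overline{U_0}$.  These are disjoint open sets.
Since $U_0$ is path connected and $\overline{U_0} \cap U = U_0$,
Lemma~\ref{across} shows that $A_1 \subset U_1$.

If the lemma is false, then $\overline{U_0} - U_0 \subset V$.  In that
case the open sets $U_0 \cup V$ and $U_1 \cup V$ cover $A$ and intersect
in $V$, so the Mayer--Vietoris sequence
\[ H_1(V) \to H_1(U_0 \cup V) \oplus H_1(U_1 \cup V) \to H_1(A) \]
is exact.  As $A_0$ and $A_1$ are homologous in $A$, the pair
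$([A_0],-[A_1])$ comes from a class in $H_1(V)$.  This class maps to the
generator $[A_0]$ of $H_1(A)$, contrary to Lemma~\ref{around}.
\end{proof}

\begin{lemma} There are distinct points $a,b,c,d \in L$, in this order
on a line and with $a,c \in K$, such that none of $[a,b]$, $[b,c]$,
$[c,d]$ lifts. \label{four}
\end{lemma}

\begin{proof} Take $(a,c)$ from Lemma~\ref{meet}.  It is not in $U$, so
$a \ne c$.  Neither $[a,c]$ nor $[c,f(a,c)]$ lifts; let $b$ and $d$ be
the points of $L$ which Lemma~\ref{first} provides on these two
segments.  Then $b \ne a$, $d \ne c$, and neither $[a,b]$ nor $[c,d]$
lifts.  It remains to show that $[c,b]$ does not lift, which also
implies that $b \ne c$.

Suppose that it does.  By Lemma~\ref{open}, $[c,x]$ lifts for some point
$x = (1-\tau)a + \tau c$ of $[a,b)$ close to $b$.  By the choice of $b$,
$[a,x]$ lifts as well.  Let $(a_n,c_n) \in U$ converge to $(a,c)$, and
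set $x_n = (1-\tau)a_n + \tau c_n$.  Since all of $[a_n,c_n]$ lifts, we
have $e(a_n,x_n) = e(c_n,x_n)$, and so $e(a,x) = e(c,x)$ by continuity.
The lifts of $[a,x]$ and $[x,c]$ therefore join to form a lift of
$[a,c]$, a contradiction.
\end{proof}

\section{Tame knots and links}

Theorem~\ref{main} is immediate from Lemmas~\ref{loop}, \ref{space}, and
\ref{four}.  The same four points satisfy Theorem~\ref{strong}:

\begin{proof} Each of the three secants in Lemma~\ref{four} has an
endpoint on $K$, so it is enough to show that a trivial secant with an
endpoint on $K$ lifts.  If the secant is contained in $L$, then it is
contained in $K$, and it lifts to $\hat K$.

Otherwise, let $g:D \to \R^3$ be a map from the half-disk as in
Definition~\ref{trivial}, and let $\alpha$ be the diameter.  Then
$g(\alpha) \subset K$, so $g$ maps a strip
$W = \{z \in D : \mathrm{Im}\,z < \epsilon\}$ into $N$.  The inclusion
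of $N$ in $Y$ gives a lift of $g|_W$.  The set $D-\alpha$ is convex and
$g$ maps it into $\R^3-L$, so by I there is a lift of $g|_{D-\alpha}$
which agrees with the first lift at one point of $W-\alpha$.  Since
$W-\alpha$ is connected, the two agree on all of it.  Together they lift
$g$, and in particular the secant.
\end{proof}

The argument also recovers the theorem of Pannwitz, Morton, and Mond on
linked circles, without general position or even tameness:

\begin{corollary} If $K$ and $H$ are disjoint simple closed curves in
$\R^3$ with non-zero linking number, then some line meets $K$, $H$, $K$,
$H$, in that order.
\end{corollary}

\begin{proof} Let $L = K \cup H$ and $Y = \R^3-H$, and let $p$ be the
inclusion.  Properties I and II are clear, and III follows from the
linking number, so Section~\ref{chords} applies.  A segment lifts
exactly when it misses $H$.  Hence the points $b$ and $d$, which come
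from Lemma~\ref{first}, lie on $H$.
\end{proof}

\section{Questions left open}

Tameness was used only to construct $Y$.  Kuperberg conjectured in
\cite{Kuperberg} that wild arcs have infinitely many quadrisecants.  Our
argument does not settle this, but it suggests a related problem:

\begin{question} For which wild knots is there a local homeomorphism
$p:Y \to \R^3$ with properties I, II, and III?
\end{question}

Lemma~\ref{four} gives no information about the cyclic order of the four
points along a knot.

\begin{question} Can Denne's theorem on alternating quadrisecants also
be proved by lifting segments, without general position?
\end{question}

\end{document}
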